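# A short proof of well-posedness and analytic smoothing for two-phase capillary Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matioc and Prokert proved that the contour equation of planar two-phase Stokes flow with surface tension is well posed in $H^s(\mathbb R)$ for $3/2<s<2$, with $C^\infty$ smoothing and a continuation criterion. We give a short, self-contained proof. An algebraic splitting of the equation leads to one Gårding inequality. This inequality and translation invariance give the whole theorem. The proof also shows that solutions become real-analytic in space and time.

## 1. The result

Two fluids of viscosity $\mu>0$ fill the plane and are separated by the graph of $f(t,\cdot)$, which carries surface tension $\sigma>0$. Throughout we write
$$
u=f'(x),\qquad p=\frac{f(x)-f(x-h)}{h},\qquad q=f'(x-h).
$$
Put $\phi_1=1-(1+f'^2)^{-1/2}$, $\phi_2=f'(1+f'^2)^{-1/2}$, and
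$$
B_k[\varphi](x)=\mathrm{PV}\!\int_{\mathbb R}\frac{p^k}{(1+p^2)^2}\,\varphi(x-h)\,\frac{dh}{h}.
$$
Principal values are taken symmetrically at $0$ and at infinity. For real $f\in H^s$ and $\varphi\in H^{s-1}$, $s>3/2$, they exist by Hölder continuity and the Cauchy–Schwarz inequality. The evolution problem of [1] is
$$
\partial_t f=\Psi(f):=\frac{\sigma}{4\pi\mu}\,(-f'\Psi_1+\Psi_2),\qquad f(0)=f_0, \tag{1}
$$
where $f$ is real-valued and
$$
\begin{aligned}
\Psi_1&=(B_0-B_2)[\phi_1+f'\phi_2]+B_1[3f'\phi_1-\phi_2]+B_3[f'\phi_1+\phi_2],\\
\Psi_2&=-B_0[f'\phi_1+\phi_2]+(B_1-B_3)[\phi_1+f'\phi_2]+B_2[f'\phi_1-3\phi_2].
\end{aligned}
$$

**Theorem.** *Let $3/2<s<2$.*

1. *For every real $f_0\in H^s(\mathbb R)$, problem (1) has a unique maximal solution*
$$
f(\cdot\,;f_0)\in C([0,T_+),H^s)\cap C^1([0,T_+),H^{s-1}),\qquad T_+=T_+(f_0)\in(0,\infty].
$$
*The map $(t,f_0)\mapsto f(t;f_0)$ is a semiflow. In particular, it is continuous and its domain is open.*
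2. *The function $(t,x)\mapsto f(t,x)$ is real-analytic on $(0,T_+)\times\mathbb R$. For every $k\in\mathbb N$, the map $f:(0,T_+)\to H^k$ is real-analytic.*
3. *If $T_+<\infty$, then $\|f(t)\|_{H^s}\to\infty$ as $t\uparrow T_+$. Thus a solution that is bounded in $H^s$ on bounded time intervals is global.*

### Previous results

Badea and Duchon [2] obtained global solutions for small data in a space of Fourier transforms of measures. With $C^\infty$ in place of real-analytic, the theorem is the main result of Matioc and Prokert [1, Theorem 3.2].

Their proof imports boundedness, commutator and localization estimates for a family of multilinear singular integrals. It computes the linearization, freezes its coefficients with a partition of unity, and proves generation of an analytic semigroup by the method of continuity. It then applies Lunardi's maximal regularity theory [3]. For smoothing it refers to analogous arguments in other papers.

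The extensions to unequal viscosities [4] and periodic interfaces [5] follow the same scheme, and I know of no other proof in this range of $s$. Analyticity is known for more regular closed interfaces [6]. For (1) it is stated as expected, but not proved, in [1, Remark 3.4].

### What is new

The proof below needs no singular integral theory, partition of unity, semigroup theory or maximal regularity. It takes only the definition (1) from [1]. There are three simplifications.

* We split $\Psi$ into an explicit dissipative term, a small near-field integral and three regular far-field integrals. All four integrals converge absolutely.
* We bound these integrals for complex $f$. Cauchy's estimates then control their derivatives, which never have to be computed.
* One energy inequality for differences of solutions gives uniqueness, the $H^s$ bound, convergence of approximations, continuous dependence and analyticity.

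Several of the underlying ideas are known. Cancellations like the one in Lemma 1 appear for the Peskin problem [7, 8]. Analyticity, invariance and a priori estimates were combined for Stokes drops in Sobolev spaces of high order in [9]. An energy method for the Muskat equation with $s>3/2$ is given in [10]. Comparing a solution with its translates is classical; see [11] for the related principle of nonlinear interpolation. The parameter trick used for part 2 is due to Angenent [12].

## 2. Notation and standard facts

We rescale time so that $\sigma=4\mu$. From now on Sobolev spaces consist of complex-valued functions. Let $\Lambda$ be the Fourier multiplier $|\xi|$, so that
$$
\Lambda f=\frac1\pi\,\mathrm{PV}\!\int p\,\frac{dh}{h}.
$$
Let $J=1+\Lambda$, and give $H^r$ the inner product $\langle v,w\rangle_r=\int J^rv\,\overline{J^rw}$ and the norm $\|\cdot\|_r$. The inner product extends to a pairing with
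$$
|\langle v,w\rangle_{s-1/2}|\le\|v\|_{s-1}\|w\|_s. \tag{2}
$$
We write $\tau_hf=f(\cdot+h)$. We use the following textbook facts.

**Sobolev spaces.** For $1/2<r<1$,
$$
\|\widehat w\|_{L^1}+\|w\|_{C^{r-1/2}}\le C\|w\|_r,\qquad
\|w\|_r^2\simeq\|w\|_0^2+\iint\frac{|w(x)-w(y)|^2}{|x-y|^{1+2r}}\,dx\,dy.
$$
The second formula gives, for Lipschitz $F$,
$$
\begin{aligned}
\|vw\|_r&\le C(\|v\|_{L^\infty}\|w\|_r+\|v\|_r\|w\|_{L^\infty}),\\
\|F(v,w)-F(0,0)\|_r&\le C\operatorname{Lip}(F)\,(\|v\|_r+\|w\|_r).
\end{aligned} \tag{3}
$$

**Holomorphic maps.** Let $\Phi$ be a locally bounded map from an open subset of a complex Banach space into $H^r$. If $z\mapsto\lambda(\Phi(f+zg))$ is holomorphic for all $f,g$ and all bounded linear functionals $\lambda$, then $\Phi$ is holomorphic [13, Appendix A]. By density and local boundedness, it suffices to check the functionals $\lambda(w)=\int w\varphi$ with $\varphi\in C_c^\infty$. If a holomorphic map is bounded by $B$ on a ball of radius $\rho$, Cauchy's estimates bound its $k$th derivative at the centre by $C_kB\rho^{-k}$.

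**Ordinary differential equations.** A holomorphic vector field on an open subset of a Banach space has a unique local flow. The flow depends holomorphically on the initial value and on holomorphic parameters.

## 3. Splitting the equation

Define
$$
K(p,q)=\frac{(1-p^2)(1-q^2)+4pq}{(1+p^2)^2\sqrt{1+q^2}},\qquad
a(u)=K(u,u)=\frac1{\sqrt{1+u^2}}.
$$
For $\delta>0$ split
$$
\frac1h=\nu(h)+m(h),\qquad
\nu(h)=\frac{\delta^2}{h(h^2+\delta^2)},\qquad m(h)=\frac{h}{h^2+\delta^2}.
$$
With $F_1=K-1$, $F_2=p$ and $F_3=-pK$, set
$$
N(f)=\frac1\pi\int\nu(h)\,(u-p)\big(K(p,q)-K(u,u)\big)\,dh,\qquad
V_j(f)=\frac1\pi\int m(h)F_j(p,q)\,dh.
$$
The bounds in the proof of Lemma 2 show that these integrals converge absolutely.

**Lemma 1.** *For real $f\in H^s$, $3/2<s<2$, and every $\delta>0$,*
$$
\Psi(f)=-a(f')\Lambda f+N(f)+f'V_1(f)+a(f')V_2(f)+V_3(f). \tag{4}
$$

*Proof.* Let $\omega=\sqrt{1+q^2}$. At the point $x-h$,
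$$
\begin{aligned}
\phi_1+q\phi_2&=1-(1-q^2)/\omega, & q\phi_1+\phi_2&=q,\\
3q\phi_1-\phi_2&=3q-4q/\omega, & q\phi_1-3\phi_2&=q-4q/\omega.
\end{aligned}
$$
Substituting these gives
$$
\begin{aligned}
\Psi_1&=\mathrm{PV}\!\int\Big(1-K+\frac{3p+p^3}{(1+p^2)^2}(q-p)\Big)\frac{dh}{h},\\
\Psi_2&=\mathrm{PV}\!\int\Big(-pK+\frac{p^2-1}{(1+p^2)^2}(q-p)\Big)\frac{dh}{h}.
\end{aligned}
$$
We have $(q-p)/h=\partial_hp$. Moreover, $p$ is continuous at $h=0$ and tends to $0$ as $h\to\pm\infty$. So the terms containing $q-p$ are exact derivatives with integral zero. Hence
$$
\Psi(f)+a(u)\Lambda f=\frac1\pi\,\mathrm{PV}\!\int I\,\frac{dh}{h},
$$
where
$$
I=u(K-1)+a(u)p-pK=(u-p)(K-a(u))+u(a(u)-1).
$$
Integrate the first expression for $I$ against $m$ and the second against $\nu$. The term $u(a(u)-1)$ drops out because it is independent of $h$ and $\nu$ is odd. ∎

Now let
$$
U_s=\{f\in H^s:\ \|\operatorname{Im}f'\|_{L^\infty}<1/2\}.
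$$
This open set contains a ball of fixed radius $\rho=\rho(s)\in(0,1)$ about every real $f\in H^s$.

**Lemma 2.** *Let $3/2<s<2$. The maps $f\mapsto a(f')-1$ and $N$ are holomorphic from $U_s$ to $H^{s-1}$. Each $V_j$ is holomorphic from $U_s$ to $H^1$. For $f\in U_s$ with $\|f\|_s\le M$,*
$$
\|a(f')-1\|_{s-1}\le C,\qquad
\|N(f)\|_{s-1}\le C\delta^{s-3/2},\qquad
\|V_j(f)\|_1\le C_\delta.
$$
*Here $C$ depends only on $s$ and $M$, while $C_\delta$ may also depend on $\delta$.*

*Proof.* Put $r=s-1$ and $\varepsilon=s-3/2$. Since $p=\int_0^1f'(x-\lambda h)\,d\lambda$, the numbers $u,p,q$ lie in a compact convex set
$$
Q=\{z:\ |z|\le CM,\ |\operatorname{Im}z|\le1/2\}.
$$
On $Q$ we have $\operatorname{Re}(1+z^2)\ge3/4$. So $K$ is holomorphic near $Q^2$ and Lipschitz on $Q^2$. The first bound follows from (3).

*The near field.* For fixed $h$, the functions $u,p,q$ of $x$ have $H^r$ norm at most $M$, and $|u-p|+|u-q|\le C|h|^\varepsilon$. Thus both factors $u-p$ and $K(p,q)-K(u,u)$ are $O(1)$ in $H^r$ and $O(|h|^\varepsilon)$ in $L^\infty$. By (3), Minkowski's inequality and scaling,
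$$
\|N(f)\|_r\le C\int|\nu(h)|\,|h|^\varepsilon\,dh\le C\delta^\varepsilon.
$$

*The far field.* Since $K(0,q)=1+O(q^2)$, each $F=F_j$ satisfies $|F(p,q)|\le C(|p|+|q|^2)$ on $Q^2$. Also $\|p\|_0\le2\|f\|_0/|h|$. The inequalities of Minkowski and Young give
$$
\|V_j(f)\|_0\le C\|f\|_0\int\frac{dh}{h^2+\delta^2}+C\|m\|_0\,\|f'^2\|_{L^1}\le C_\delta.
$$
To differentiate $V_j(f)$, take $y=x-h$ as the variable of integration, so that $q=f'(y)$ does not depend on $x$. For fixed $y$ the integrand is continuous in $x$. For $x\ne y$ its derivative satisfies
$$
\Big|m'(h)F(p,q)+\frac{m(h)}{h}(u-p)\,\partial_pF(p,q)\Big|
\le C\,\frac{|u|+|p|+|q|}{h^2+\delta^2}.
$$
By Fubini's theorem, the weak derivative of $V_j(f)$ may be taken under the integral. Return to the variable $h$ and apply Minkowski's inequality to get $\|\partial_xV_j(f)\|_0\le C_\delta$.

*Holomorphy.* Replace $f$ by $f+zg$ and test against $\varphi\in C_c^\infty$. All integrands are holomorphic in $z$. The estimates above bound the integrals of their absolute values locally uniformly in $z$. So Cauchy's integral formula passes to the integrals by Fubini's theorem, and the criterion of Section 2 applies. ∎

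We extend $\Psi$ to $U_s$ by (4) with $\delta=1$. Then $\Psi:U_s\to H^{s-1}$ is holomorphic and bounded on bounded sets. It commutes with translations, and $\Psi(0)=0$.

## 4. The energy inequality

**Lemma 3 (Gårding inequality).** *Let $3/2<s<2$ and $M>0$. There are $c,C>0$ such that, for real $f,g\in H^s$ with $\|f\|_s\le M$,*
$$
\langle D\Psi(f)g,g\rangle_{s-1/2}\le-c\|g\|_s^2+C\|g\|_{s-1/2}^2. \tag{5}
$$

*Proof.* Put $r=s-1$ and fix $s'\in(3/2,s)$. Apply the product rule to (4), with $\delta$ to be chosen:
$$
D\Psi(f)g=-\alpha\Lambda g+bg'+DN(f)g+Lg,
$$
where
$$
\begin{gathered}
\alpha=a(f'),\qquad b=V_1(f)+a'(f')\big(V_2(f)-\Lambda f\big),\\
Lg=f'\,DV_1(f)g+\alpha\,DV_2(f)g+DV_3(f)g.
\end{gathered}
$$
The coefficients $\alpha,b$ are real, and $\|\alpha-1\|_r+\|b\|_r\le C_\delta$. Also $\alpha\ge3c$ for some $c=c(s,M)>0$.

Apply Cauchy's estimate to the bounds of Lemma 2. Use the exponent $s$ for $N$ and the smaller exponent $s'$ for $V_j$. This gives
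$$
\|DN(f)g\|_r\le C\delta^{s-3/2}\|g\|_s,\qquad
\|Lg\|_r\le C_\delta\|g\|_{s'}. \tag{6}
$$

It remains to treat $-\alpha\Lambda g+bg'$. Write $X\approx Y$ if $|X-Y|\le C_\delta\|g\|_s\|g\|_{s'}$. Since
$$
|(1+|\xi|)^r-(1+|\xi'|)^r|\le|\xi-\xi'|^r,
$$
Young's convolution inequality gives
$$
\|J^r(\beta w)-\beta J^rw\|_0\le C\|\beta\|_r\|\widehat w\|_{L^1}.
$$
Use this with $(\beta,w)=(\alpha-1,\Lambda g)$ and $(b,g')$. In both cases $\|\widehat w\|_{L^1}\le C\|g\|_{s'}$. With $G=J^rg$ we obtain
$$
\begin{aligned}
\langle-\alpha\Lambda g+bg',g\rangle_{s-1/2}
&\approx\int(-\alpha\Lambda G+bG')\,JG\\
&\approx-\int\alpha\,(JG)^2+\int b\,G'\Lambda G.
\end{aligned} \tag{7}
$$
The second step uses $JG-\Lambda G=G$ and $\|G\|_0\le\|g\|_{s'}$.

The last integral in (7) is of lower order. Indeed, after symmetrization, the Fourier transform of $G'\Lambda G$ at $\xi$ is a constant multiple of
$$
\int_{\xi_1+\xi_2=\xi}\big(\xi_1|\xi_2|+|\xi_1|\xi_2\big)\,\widehat G(\xi_1)\widehat G(\xi_2)\,d\xi_2.
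$$
The bracket vanishes unless $\xi_1$ and $\xi_2$ have the same sign. In that case $|\xi_2|\le|\xi|$, so the integrand has modulus at most
$$
2(1+|\xi|)^r\,|\xi_1\widehat G(\xi_1)|\,|\xi_2\widehat g(\xi_2)|.
$$
Young's inequality gives $\|G'\Lambda G\|_{-r}\le C\|g\|_s\|g\|_{s'}$. Since $\|b\|_r\le C_\delta$, it follows that $\int b\,G'\Lambda G\approx0$.

Combining this with (2), (6) and (7), we find
$$
\langle D\Psi(f)g,g\rangle_{s-1/2}
\le(-3c+C\delta^{s-3/2})\|g\|_s^2+C_\delta\|g\|_s\|g\|_{s'}.
$$
Fix $\delta$ so that $C\delta^{s-3/2}\le c$. Since $s-1/2<s'<s$, interpolation bounds the last term by $c\|g\|_s^2+C\|g\|_{s-1/2}^2$. ∎

To obtain smoothing along with existence, we include a parameter $\zeta\in\mathbb C^2$:
$$
\Psi_\zeta(f)=(1+\zeta_1)\Psi(f)+\zeta_2f'.
$$

**Corollary 4.** *Let $3/2<s<2$ and $M>0$. There are $\eta\in(0,\rho/2)$ and $C>0$ such that*
$$
\operatorname{Re}\langle\Psi_\zeta(f)-\Psi_\zeta(\tilde f),f-\tilde f\rangle_{s-1/2}\le C\|f-\tilde f\|_{s-1/2}^2 \tag{8}
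$$
*whenever $|\zeta|<\eta$ and $f,\tilde f$ lie in the convex set $\{\|f\|_s\le M,\ \|\operatorname{Im}f\|_s\le\eta\}$.*

*Proof.* The operator $D\Psi(\operatorname{Re}f)$ preserves real functions. So it satisfies (5) for complex $g$ as well, with the real part taken on the left.

Cauchy's estimates bound $D\Psi$ and $D^2\Psi$ on the given set, uniformly for $\eta<\rho/2$. Therefore
$$
\|D\Psi_\zeta(f)-D\Psi(\operatorname{Re}f)\|_{H^s\to H^{s-1}}\le C\eta\le c
$$
for small $\eta$. By (2) and (5), $\operatorname{Re}\langle D\Psi_\zeta(f)g,g\rangle_{s-1/2}\le C\|g\|_{s-1/2}^2$. Integrate along the segment from $\tilde f$ to $f$. ∎

## 5. Local solutions

**Proposition 5.** *Let $3/2<s<2$ and $R>0$. There are $T>0$ and $\eta\in(0,1)$ such that, for real $f_0$ with $\|f_0\|_s<R$ and for $|\zeta|<\eta$, the problem*
$$
\partial_tf=\Psi_\zeta(f),\qquad f(0)=f_0
$$
*has a solution $f^\zeta\in C([0,T],H^s)\cap C^1([0,T],H^{s-1})$. The value $f^\zeta(t)\in H^s$ is continuous in $(t,f_0,\zeta)$, holomorphic in $\zeta$, and real for real $\zeta$.*

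*Proof.* Fix $s_0\in(3/2,s)$ and put
$$
\ell=s_0-\tfrac12,\qquad \gamma=s-s_0\in(0,\tfrac12),\qquad \theta=s-\ell\in(0,1).
$$
By Plancherel's theorem, the norm defined by
$$
\|f\|_*^2=\|f\|_\ell^2+\int\|\tau_hf-f\|_\ell^2\,\frac{dh}{|h|^{1+2\theta}} \tag{9}
$$
satisfies $A^{-1}\|f\|_s\le\|f\|_*\le A\|f\|_s$ for some $A\ge1$.

Let $M=3A^2R$, and take $\eta$ from Corollary 4 applied with the exponent $s_0$. The set
$$
\mathcal K=\{f\in H^s:\ \|f\|_s\le M,\ \|\operatorname{Im}f\|_{s_0}\le\eta\}\subset U_s
$$
is closed in $H^s$, is translation invariant, and contains $0$. There is a constant $C_0$ such that, for $f,\tilde f\in\mathcal K$ and $|\zeta|<\eta$,
$$
\operatorname{Re}\langle\Psi_\zeta(f)-\Psi_\zeta(\tilde f),f-\tilde f\rangle_\ell\le C_0\|f-\tilde f\|_\ell^2,
\qquad \|\Psi_\zeta(f)\|_{s-1}\le C_0. \tag{10}
$$
Choose $T>0$ with $e^{C_0T}\le2$ and $(C_0T)^\gamma M^{1-\gamma}<\eta$.

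Let $P_n$ be the Fourier projection onto $|\xi|\le n$. All Sobolev norms are equivalent on $P_nL^2$. So
$$
\partial_tf_n=P_n\Psi_\zeta(f_n),\qquad f_n(0)=P_nf_0
$$
is a holomorphic ordinary differential equation on $U_s\cap P_nL^2$.

*Step 1: uniform bounds.* The functions $0$ and $\tau_hf_n$ solve the same differential equation as $f_n$. As long as $t\le T$ and $f_n$ stays in $\mathcal K$, (10) and Gronwall's inequality give
$$
\|f_n(t)\|_\ell\le2\|f_0\|_\ell,\qquad
\|\tau_hf_n(t)-f_n(t)\|_\ell\le2\|\tau_hf_0-f_0\|_\ell. \tag{11}
$$
By (9), $\|f_n(t)\|_s\le2A^2R<M$. Since $f_n(0)$ is real, (10) also gives $\|\operatorname{Im}f_n(t)\|_{s-1}\le C_0t$. By interpolation,
$$
\|\operatorname{Im}f_n(t)\|_{s_0}\le(C_0T)^\gamma M^{1-\gamma}<\eta.
$$
Both inequalities defining $\mathcal K$ remain strict, and the vector field is bounded on $\mathcal K\cap P_nL^2$. Hence $f_n$ exists, lies in $\mathcal K$ and satisfies (11) on all of $[0,T]$. The value $f_n(t)$ is continuous in $(t,f_0,\zeta)$, holomorphic in $\zeta$, and real for real $\zeta$.

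*Step 2: convergence in $H^\ell$.* Let $k\ge n$ and $w=f_k-f_n$, so that $P_kw=w$. We have $\|(1-P_n)\Psi_\zeta(f_n)\|_{s_0-1}\le C_0n^{-\gamma}$. Therefore (2) and (10) give
$$
\begin{aligned}
\frac12\frac d{dt}\|w\|_\ell^2
&=\operatorname{Re}\langle\Psi_\zeta(f_k)-\Psi_\zeta(f_n),w\rangle_\ell
+\operatorname{Re}\langle(1-P_n)\Psi_\zeta(f_n),w\rangle_\ell\\
&\le C_0\|w\|_\ell^2+2MC_0n^{-\gamma}.
\end{aligned}
$$
Also $\|w(0)\|_\ell\le Rn^{-\theta}$. Thus $\|w(t)\|_\ell^2\le Cn^{-\gamma}$, uniformly in $k,t,f_0,\zeta$.

*Step 3: convergence in $H^s$.* Split the integral in (9) at $|h|=\lambda$. Use Step 2 for $|h|\ge\lambda$ and (11) for $|h|<\lambda$:
$$
\|w(t)\|_*^2\le C_\lambda n^{-\gamma}+16\int_{|h|<\lambda}\|\tau_hf_0-f_0\|_\ell^2\,\frac{dh}{|h|^{1+2\theta}}.
$$
The last integral is continuous in $f_0\in H^s$ and decreases to $0$ as $\lambda\downarrow0$. By Dini's theorem it does so uniformly on compact sets.

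Hence $f_n(t)$ converges in $H^s$, uniformly in $t$, in $\zeta$, and in $f_0$ on compact sets. The limit $f^\zeta(t)\in\mathcal K$ inherits continuity, holomorphy and reality. Passing to the limit in the integrated equation gives
$$
f^\zeta(t)=f_0+\int_0^t\Psi_\zeta(f^\zeta(t'))\,dt'\quad\text{in }H^{s-1}.
$$
The integrand is continuous, so $f^\zeta\in C^1([0,T],H^{s-1})$. ∎

## 6. Proof of the theorem

Write $T(R)$ for the time given by Proposition 5.

**Uniqueness.** Let $w$ be the difference of two solutions of (1) on a compact time interval. Since $w\in C(H^s)\cap C^1(H^{s-1})$, (2) shows that $\|w\|_{s-1/2}^2$ has derivative $2\langle\partial_tw,w\rangle_{s-1/2}$. Both solutions are real and bounded in $H^s$. So (8) with $\zeta=0$ and Gronwall's inequality give $w=0$.

**Maximal solutions and part 3.** Proposition 5 with $\zeta=0$ and uniqueness yield a unique maximal solution, together with the identity
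$$
f(t+t';f_0)=f(t;f(t';f_0)).
$$
If $\|f(t)\|_s<R$, restarting at time $t$ shows that $T_+\ge t+T(R)$. So if $T_+<\infty$, then $\|f(t)\|_s\ge R$ for all $t>T_+-T(R)$. Since $R$ is arbitrary, part 3 follows.

**The semiflow.** Let $0\le t_1<T_+(f_0)$. Choose $R>\max_{[0,t_1]}\|f(t;f_0)\|_s$ and an integer $k$ with $t_1/k<T(R)$. By Proposition 5, $S_t(g):=f(t;g)$ is jointly continuous for $0\le t<T(R)$ and real $g$ with $\|g\|_s<R$. Hence the iterate $(S_{t/k})^k(g)$ is defined and continuous for $(t,g)$ near $(t_1,f_0)$. It equals $f(t;g)$. Thus the solution map is continuous and has an open domain, which completes part 1.

**Analyticity.** Let $0<t_1<T_+$, and take $R$ as above. By restarting the solution shortly before $t_1$, we may assume $t_1<T(R)$.

For real $\zeta$ with $|\zeta|<\eta$, a translation and a rescaling of time turn $f^\zeta$ into a solution of (1). Uniqueness therefore gives
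$$
f^\zeta(t)=\tau_{\zeta_2t}\,f\big((1+\zeta_1)t\big).
$$
Consequently, for $(t,y)$ near $(t_1,0)$,
$$
\tau_yf(t)=f^\zeta(t_1)\qquad\text{with}\qquad \zeta=\Big(\frac t{t_1}-1,\ \frac y{t_1}\Big).
$$
The right side is holomorphic in $\zeta$. Thus $(t,y)\mapsto\tau_yf(t)\in H^s$ is real-analytic near $(t_1,0)$.

Evaluating at a point $x_0$ shows that $f(t,x)$ is real-analytic near $(t_1,x_0)$. Differentiating $j$ times in $y$ at $y=0$ shows that $t\mapsto\partial_x^jf(t)\in H^s$ is real-analytic for every $j$. Hence $f:(0,T_+)\to H^k$ is real-analytic for every $k$. This proves part 2. ∎
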